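\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,hyperref}

\DeclareMathOperator{\sgn}{sgn}
\def\cH{\mathcal{H}}
\def\one{\mathbf{1}}
\def\fdr{\textsc{fdr}}
\def\fdp{\textsc{fdp}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\title{Finite-sample false discovery rate control for simultaneous signals with unknown null distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simultaneous signal is a feature that is non-null in each of several studies. Zhao and Nguyen gave a procedure that finds such features without knowing any null distribution, and showed that a regularized version controls the false discovery rate asymptotically. This paper gives finite-sample guarantees without regularization, for independent test statistics with one unknown null distribution per study. For two studies and alternatives that exceed the null in the hazard rate order, their procedure has false discovery rate at most the nominal level $\alpha$ for every number $n$ of features, and this bound is sharp. Under stochastic ordering alone, its false discovery rate is at most $\alpha/(1-2\alpha-1/n)$, and that of its rank version is at most $\alpha+o(1)$ uniformly over all distributions. A more powerful extension to three or more studies is also given. Finally, a new procedure is shown to control the false discovery rate at level $\alpha$ for every $n$ and any number of studies, under stochastic ordering alone. Unlike the original procedure, it can recover signals that are not sparse.
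\end{abstract}

\section{\label{sec:intro}Introduction}
When the same features are tested in several independent studies, the ones of greatest interest are often those that are non-null in all of them. Examples include findings that replicate and genetic variants that affect several traits. Let $T_{id}$ be the statistic for feature $i=1,\ldots,n$ in study, or sequence, $d=1,\ldots,D$, and let $I_{id}$ equal 0 if the corresponding null hypothesis is true and 1 if it is false. Following \citet{zhao2020}, call feature $i$ a simultaneous signal if $I_{i1}=\cdots=I_{iD}=1$. Write $\cH$ for the set of all other features. A procedure $\delta$ that rejects the set $\mathcal{R}$ has false discovery proportion and false discovery rate
\[
\fdp=\frac{|\mathcal{R}\cap\cH|}{1\vee|\mathcal{R}|},
\qquad
\fdr(\delta)=E(\fdp),
\]
and the goal is to keep the latter below a given $\alpha\in(0,1)$.

Most methods for this problem start from $p$-values. \citet{bogomolov2018assessing} select features in each of two studies and test those selected in both. The adaptive filter of \citet{wang2022} handles any number of studies, with a finite-sample false discovery rate bound of $\alpha\sum_{j\le n}1/j$. \citet{deng2024} estimate the number of false discoveries from mirror images of the rejection region, and \citet{liu2026} obtain asymptotic control from a nearly minimax estimator of the type I error. None of these can be used when the null distributions are unknown.

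Methods that need only ranks include the copula mixture of \citet{li2011}, the maximum rank procedure of \citet{philtron2018}, and later work by \citet{ellingworth2025}. The closest work is that of \citet{zhao2020}, who bound the proportion of false positives by a product of marginal survival functions and add a constant $\rho$ to its empirical version. Their main theorem gives $\limsup_n\fdr\le\alpha$ for fixed $\rho>0$, under stochastic ordering and convergence conditions on the distributions. With $\rho>0$, however, the procedure makes either no discoveries or at least $n\rho/\alpha$ of them, so it is not suited to very sparse signals. Their simulations use $\rho=0$ and rank-transformed statistics, which the theorem does not cover. They single out three further goals: finite-sample control, more power for $D\ge3$, and more power when signals are less sparse. No finite-sample guarantee for this problem appears to be available.

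This paper addresses all three goals. Section \ref{sec:main} proves finite-sample control for the procedure of \citet{zhao2020} and replaces their bound for $D\ge3$ by a sharp one. Section \ref{sec:alt} introduces an alternative procedure that has level $\alpha$ for all $n$ and $D$ under stochastic ordering alone. Section \ref{sec:ex} gives examples, Section \ref{sec:disc} states what remains open, and the Appendix contains the proofs.

\section{\label{sec:main}Marginal product procedure}
\subsection{\label{sec:2}Two sequences of test statistics}
Throughout the paper the $I_{id}$ are fixed, and the $T_{id}$ are mutually independent with continuous survival functions $S_{id}(t)=P(T_{id}>t)$ satisfying
\begin{equation}
\label{eq:model}
S_{id}=S_d^0\quad\text{whenever } I_{id}=0.
\end{equation}
The null survival functions $S_d^0$ are unknown and may differ between sequences. Each non-null statistic may have its own distribution, subject to the following condition.

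\begin{assumption}
\label{a:st}
$S_{id}(t)\ge S_d^0(t)$ for all $i$, $d$ and $t$.
\end{assumption}

Every procedure below has two versions. The \emph{untransformed} version uses the sets $A_d(t)=\{i:T_{id}>t\}$. The \emph{ranked} version first replaces each statistic by its rank within its sequence, so that the $A_d(t)$ consist of the top $k$ features of each sequence for a common $k$. In both versions let
\[
N_d(t)=|A_d(t)|,\qquad
R(t)=\Big|\bigcap_d A_d(t)\Big|,\qquad
V(t)=\Big|\cH\cap\bigcap_d A_d(t)\Big|.
\]
A procedure is specified by declaring some thresholds \emph{feasible}. It rejects $\bigcap_dA_d(t)$ at the smallest feasible $t$, and rejects nothing if there is none. For $D=2$ and $\rho\ge0$, the procedure $\hat\delta_\rho$ of \citet{zhao2020} declares $t$ feasible if
\begin{equation}
\label{eq:two}
R(t)\ge1\quad\text{and}\quad N_1(t)N_2(t)+n^2\rho\le\alpha nR(t).
\end{equation}
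All counts here use strict inequalities, so the smallest feasible threshold is attained.

Model \eqref{eq:model} is narrower than that of \citet{zhao2020} in one respect, since they let the null distributions vary with $i$ subject to limiting conditions. Some further restriction is unavoidable. If the nulls were arbitrary, any distribution of the data would be compatible with all features being null, and no valid procedure could ever make a discovery with probability above $\alpha$. Limiting conditions do not help, because they ignore any single feature. For example, if all features are null but one has null distributions lying above all the others, the ranked version of $\hat\delta_0$ has false discovery rate 1 for every $n\ge1/\alpha$. Model \eqref{eq:model} does cover feature-specific nulls that are drawn independently from a study-specific distribution, by taking $S_d^0$ to be the mixture.

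\subsection{\label{sec:theory}Theoretical properties}
The main result uses a stronger ordering, but only for features that are not simultaneous signals.

\begin{assumption}
\label{a:hr}
$S_{id}(t)S_d^0(s)\ge S_{id}(s)S_d^0(t)$ for all $i\in\cH$, all $d$ and all $s\le t$.
\end{assumption}

This is the hazard rate order, which says that $S_{id}/S_d^0$ is nondecreasing. It follows from a monotone likelihood ratio and is preserved by mixing over alternatives. It therefore holds for positive normal shifts, for noncentral chi-squared statistics, and for mixtures of either over effect sizes.

\begin{theorem}
\label{thm:exact}
Let $D=2$. Under Assumptions \ref{a:st} and \ref{a:hr}, both versions of procedure \eqref{eq:two} satisfy
\[
\fdr(\hat\delta_\rho)\le\alpha
\]
for every $n$, every $\alpha\in(0,1)$ and every $\rho\ge0$.
\end{theorem}

Example 1 in Section \ref{sec:ex} shows that equality can hold. Theorem \ref{thm:exact} does not follow merely from a bound on the expected number of false positives at each threshold. \citet{barber2025} showed that under such an average bound, the procedure of \citet{benjamini1995} applied to independent statistics has false discovery rate at most $1.93\alpha$, but that the rate can be as large as $7\alpha/6$.

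The proof follows the optional stopping approach of \citet{storey2004}. The natural process $nV/(N_1N_2)$ is not a supermartingale, even on average. It is modified by replacing the simultaneous signals with null copies, and the increments of the modified process are split into contributions from pairs of features. Each contribution is then shown to have nonpositive mean by an interchange argument, in the spirit of \citet{shanthikumar1991}.

Little is lost if Assumption \ref{a:hr} is dropped.

\begin{theorem}
\label{thm:st}
Let $D=2$ and suppose only that Assumption \ref{a:st} holds.
\begin{itemize}
\item[(a)] If $2\alpha+1/n<1$, both versions of \eqref{eq:two} satisfy $\fdr(\hat\delta_\rho)\le\alpha/(1-2\alpha-1/n)$ for every $\rho\ge0$.
\item[(b)] If $\alpha<1/2$, the ranked version satisfies $\limsup_{n\to\infty}\sup\fdr(\hat\delta_0)\le\alpha$. The supremum is over all signal configurations and all distributions that satisfy \eqref{eq:model} and Assumption \ref{a:st}.
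\item[(c)] If there are no simultaneous signals, the ranked version satisfies $\fdr(\hat\delta_0)\le\alpha$ for every $n$.
\end{itemize}
\end{theorem}

For $\alpha=0.05$ and $n\ge1000$, the bound in part (a) is below $0.056$. Part (b) requires no limiting distributions and covers every degree of sparsity.

\subsection{\label{sec:more}More than two sequences of test statistics}
For $D\ge3$, \citet{zhao2020} replace $N_1N_2$ by the sum of $N_dN_{d'}$ over all pairs of sequences. The next result shows that a single product is enough.

\begin{proposition}
\label{prop:bound}
Let $D\ge2$, fix $t_1,\ldots,t_D$, and put $s_d=n^{-1}\sum_iS_{id}(t_d)$. Under Assumption \ref{a:st},
\[
\frac1n\sum_{i\in\cH}\prod_{d=1}^DS_{id}(t_d)\le\Big(\min_ds_d\Big)\Big(\max_ds_d\Big).
\]
For any $s_1,\ldots,s_D\in\{0,1/n,\ldots,1\}$, there is a model for which equality holds.
\end{proposition}

Write $N_-=\min_dN_d$ and $N_+=\max_dN_d$. Proposition \ref{prop:bound} suggests extending $\hat\delta_\rho$ by declaring $t$ feasible if
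\begin{equation}
\label{eq:many}
R(t)\ge1\quad\text{and}\quad N_-(t)N_+(t)+n^2\rho\le\alpha nR(t),
\end{equation}
which reduces to \eqref{eq:two} when $D=2$.

\begin{theorem}
\label{thm:many}
Let $D\ge3$ and suppose that Assumption \ref{a:st} holds.
\begin{itemize}
\item[(a)] If $3\alpha+1/n<1$, both versions of \eqref{eq:many} satisfy $\fdr(\hat\delta_\rho)\le\alpha/(1-3\alpha-1/n)$ for every $\rho\ge0$.
\item[(b)] For fixed $D$, the statement of Theorem \ref{thm:st}(b) holds for \eqref{eq:many}.
\end{itemize}
\end{theorem}

The bound in part (a) does not depend on $D$. With $c=\min(D,3)$, running \eqref{eq:many} at the level
\begin{equation}
\label{eq:adjust}
\alpha'=\frac{\alpha(1-1/n)}{1+c\alpha}
\end{equation}
therefore gives false discovery rate at most $\alpha$ for all $n$ and $D$.

The sum of $N_dN_{d'}$ over unordered pairs is at least $(D-1)N_-N_+$, and equals $\binom D2N_-N_+$ in the ranked version. If $\alpha\le1/4$ and $n\ge8$, then $\alpha'\ge\alpha/2$. For $D\ge3$, the adjusted procedure with $\rho=0$ then rejects, on every data set, every feature that the procedure of \citet{zhao2020} rejects at level $\alpha$.

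\section{\label{sec:alt}Alternative procedure}
\subsection{Methodology and theoretical properties}
Because $R\le N_-$, a threshold satisfying \eqref{eq:many} has $N_+\le\alpha n$, so at most $\alpha n$ features can be rejected. This section removes that limit by using more of the joint distribution of the sequences.

Fix an integer $K$ with $2\le K<n$. Call a feature \emph{low} in sequence $d$ if it is not among the top $K$ of that sequence, and \emph{high} in sequence $d$ if it belongs to $A_d(t)$. Call $t$ \emph{admissible} if $N_+(t)<K$. Let $B$ be the number of features that are low in every sequence, let $X_d(t)$ be the number that are low in sequence $d$ and high in all others, and let $X=\sum_dX_d$. The procedure $\tilde\delta$ declares an admissible $t$ feasible if
\begin{equation}
\label{eq:alt}
Q(t)\le\alpha BR(t),\qquad
Q=\begin{cases}
(X_1+1)(X_2+1),&D=2,\\
\{\min(X,N_--R)+1\}(N_+-R+1),&D\ge3.
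\end{cases}
\end{equation}
For $D=2$, the estimated false discovery proportion $Q/(BR)$ is the reciprocal odds ratio of the table of high and low features, with one added to each discordant cell.

To motivate it, take a false discovery and a feature that is low in both sequences, and exchange their statistics in a sequence where the first is null. The result is one of the $X_1X_2$ discordant pairs, and stochastic ordering makes this pattern at least as likely as the original one. This suggests bounding the number of false discoveries by $X_1X_2/B$.

\begin{theorem}
\label{thm:alt}
Under Assumption \ref{a:st}, both versions of procedure \eqref{eq:alt} satisfy
\[
\fdr(\tilde\delta)\le\alpha
\]
for every $n$, every $D\ge2$, every $\alpha\in(0,1)$ and every fixed $K$ with $2\le K<n$.
\end{theorem}

Estimating false discoveries from insignificant statistics, with a correction of one, is familiar from \citet{storey2004} and \citet{barber2015}. Related counts appear in \citet{bogomolov2018assessing}, \citet{wang2022} and \citet{deng2024}. In those papers the factor that converts a count into a number of false discoveries comes from a known null distribution or a known symmetry, whereas here it is estimated as well. Accordingly, the usual leave-one-out proof \citep{sarkar2008,zhao2020} is replaced by one that leaves out two features and exchanges their statistics.

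\subsection{Issues}
Procedure \eqref{eq:alt} requires $K$ to be chosen in advance. A large $K$ permits many discoveries but reduces $B$, especially when $D$ is large. A small $K$ guarantees that little is lost relative to \eqref{eq:many}, because at any admissible threshold with $R\ge1$,
\[
Q\le N_-N_+\quad\text{and}\quad B\ge n-D(K-1)-1.
\]
For $D=2$ and $K=\lfloor\alpha'n\rfloor+1\ge2$, it follows that $\tilde\delta$ rejects everything that \eqref{eq:two} rejects at the level $\alpha'$ of \eqref{eq:adjust}. It need not reject everything that \eqref{eq:two} rejects at level $\alpha$, so Theorem \ref{thm:alt} does not supersede Theorem \ref{thm:exact}.

\section{\label{sec:ex}Examples}
\textit{Example 1.} Let $D=2$. In sequence 1, let feature 1 be uniform on $(2,3)$ and let all other features be null and uniform on $(0,1)$. In sequence 2, let all features be null and uniform on $(1,2)$. Assumptions \ref{a:st} and \ref{a:hr} hold. For the untransformed version of $\hat\delta_0$, no $t<1$ is feasible, and $N_1(t)=1$ on $[1,2)$. A discovery therefore occurs exactly when feature 1 is among the top $\lfloor\alpha n\rfloor$ of sequence 2. The false discovery rate is $\lfloor\alpha n\rfloor/n$, which equals $\alpha$ when $\alpha n$ is an integer.

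\textit{Example 2.} Suppose there are $m$ simultaneous signals and no other non-null statistics, and that in each sequence the signals exceed all the nulls. Let $D=2$ and $K=\lfloor n/2\rfloor$. When the top $m<K$ features are selected, $Q=1$, $R=m$ and $B\ge m$. The ranked version of \eqref{eq:alt} therefore finds every signal if $\alpha^{-1/2}\le m<K$. Procedure \eqref{eq:two} cannot do so once $m>\alpha n$.

\textit{Example 3.} In the same setting, let $D=5$, $n=10{,}000$ and $\alpha=0.05$, and use ranks. Procedure \eqref{eq:many} with $\rho=0$ and level \eqref{eq:adjust} finds every signal whenever $m\le434$. The procedure based on the sum over all pairs of sequences can never reject more than 50 features.

\section{\label{sec:disc}Discussion}
Finite-sample false discovery rate control for simultaneous signals is possible for any number of studies, with unknown null distributions and only stochastic ordering. One natural statement is not proved here, namely that the unadjusted procedure \eqref{eq:many} has false discovery rate at most $\alpha$ for every $n$ under Assumption \ref{a:st} alone. For $D=2$ it holds under Assumption \ref{a:hr}, and for the ranked version when there are no simultaneous signals. In the remaining cases Theorems \ref{thm:st} and \ref{thm:many} limit the possible excess but do not show that it is zero.

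The finite-sample bounds remain valid if the assumptions hold conditionally on latent variables, such as a random shift common to all features in a study. General dependence between features is not covered. The power comparisons above are analytical, and a numerical study, including the choice of $K$, remains to be done.

\appendix

\section{Proof of Theorem \ref{thm:exact}}
\textit{Step 1: a dominating process.}
For $i\in\cH$ let $T_{id}^*=T_{id}$. For $i\notin\cH$, use Assumption \ref{a:st} and the quantile coupling to construct $T_{id}^*\le T_{id}$ with survival function $S_d^0$. The pairs $(T_{id},T_{id}^*)$ are independent, almost surely no value is shared by two different pairs, and the survival function of every $T_{id}^*$ satisfies the inequality in Assumption \ref{a:hr}.

View the procedure as raising two cutoffs $\theta_1,\theta_2$ from $-\infty$, with $A_d=\{i:T_{id}>\theta_d\}$, and stopping at the first feasible checkpoint. In the untransformed version $\theta_1=\theta_2=t$ and every $t$ is a checkpoint. In the ranked version the checkpoints are indexed by $k=n,\ldots,0$. At checkpoint $k$, $\theta_d$ is the $(k+1)$th largest of the $T_{id}$, or $-\infty$ if $k=n$. Between checkpoints, first $\theta_1$ is raised and then $\theta_2$. If no checkpoint is feasible, continue until both sets are empty.

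Let $A_d^*=\{i:T_{id}^*>\theta_d\}$, $N_d^*=|A_d^*|$, and
\[
M=\frac{n|A_1^*\cap A_2^*|}{N_1^*N_2^*},
\]
with $0/0=0$. Initially $M=1$. Since $N_d^*\le N_d$ and $|A_1^*\cap A_2^*|\ge V$, at a feasible checkpoint
\[
\frac VR\le\frac{\alpha nV}{N_1N_2}\le\alpha M.
\]
It therefore suffices to show that the total change in $M$ up to stopping has nonpositive mean.

\textit{Step 2: decomposition over pairs.}
The process $M$ changes only when a single feature leaves $A_1^*$ or $A_2^*$. Consider departures from $A_1^*$, and put $w_i=\one(i\in A_2^*)/N_2^*$. If $N_1^*=1$, a departure cannot increase $M$. If $N_1^*\ge2$ and $j$ departs, the change is
\[
\frac{n}{N_1^*-1}\Big(\sum_{i\in A_1^*}w_i-w_j\Big)-\frac{n}{N_1^*}\sum_{i\in A_1^*}w_i
=\frac{n}{N_1^*(N_1^*-1)}\sum_{i\in A_1^*}(w_i-w_j),
\]
with all quantities evaluated just before the departure. The total change due to sequence 1 is thus at most the sum, over unordered pairs $\{i,j\}$, of
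\[
\Delta_{ij}=\frac{n}{N_1^*(N_1^*-1)}\sgn(T_{i1}^*-T_{j1}^*)\,(w_i-w_j)\,U.
\]
Here $N_1^*$, $w_i$ and $w_j$ are evaluated just before $\theta_1$ reaches $\sigma=\min(T_{i1}^*,T_{j1}^*)$, and $U$ is the indicator that no earlier checkpoint was feasible.

Let $\mathcal G$ be generated by $\sigma$ and the $(T_{l1},T_{l1}^*)$ with $l\ne i,j$. Until $\theta_1$ reaches $\sigma$, both $i$ and $j$ lie in $A_1^*\subseteq A_1$. Hence $N_1^*$ and all earlier sets $A_1$ are $\mathcal G$-measurable, and $(w_i-w_j)U$ is determined by $\mathcal G$ and sequence 2. By independence,
\[
E(\Delta_{ij}\mid\mathcal G)=\frac{n\,ab}{N_1^*(N_1^*-1)},\qquad
a=E\{\sgn(T_{i1}^*-T_{j1}^*)\mid\sigma\},\qquad
b=E\{(w_i-w_j)U\mid\mathcal G\}.
\]

If neither feature has configuration $(1,0)$, then $T_{i1}^*$ and $T_{j1}^*$ both have the null distribution and $a=0$. If both have configuration $(1,0)$, their statistics in sequence 2 are exchangeable, and exchanging them does not alter $U$, so $b=0$. Suppose from now on that $i$ has configuration $(1,0)$ and $j$ does not. Assumption \ref{a:hr} can be rewritten as
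\[
S_{i1}(s)\{S_1^0(s)-S_1^0(t)\}\ge S_1^0(s)\{S_{i1}(s)-S_{i1}(t)\},\qquad s\le t.
\]
Summing over increasingly fine partitions of a bounded interval $J$ and using continuity gives
\[
E\{\sgn(T_{i1}^*-T_{j1}^*);\sigma\in J\}=\int_JS_{i1}\,d(1-S_1^0)-\int_JS_1^0\,d(1-S_{i1})\ge0.
\]
Thus $a\ge0$, and it remains to show that $b\le0$.

\textit{Step 3: the sign of $b$.}
Work conditionally on $\mathcal G$. Suppose that $i$ and $j$ are given the values $+\infty$ and $y$ in sequence 2, in either order. Let $\theta(y)$ be the resulting value of $\theta_2$ when $\theta_1$ reaches $\sigma$, and let $u(y)$ be the resulting value of $U$. In the untransformed version $\theta(y)=\sigma$. In the ranked version
\[
\theta(y)=\max\{o_m,\min(y,o_{m-1})\},
\]
where $m\ge1$ is the current size of $A_2$, which is $\mathcal G$-measurable, and $o_r$ is the $r$th largest of the $T_{l2}$ with $l\ne i,j$. Here $o_0=\infty$, and $o_r=-\infty$ for $r>n-2$. Three facts hold in both versions.
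\begin{itemize}
\item[(i)] The function $\theta$ is nondecreasing, and $\min\{y,\theta(\infty)\}\le\theta(y)\le\theta(\infty)$. So for $x\le y$, the conditions $x\le\theta(y)$ and $x\le\theta(\infty)$ are equivalent.
\item[(ii)] The event $i\in A_2^*$ equals $\{T_{i2}^*>\theta(T_{j2})\}$, and on this event $\theta_2=\theta(T_{j2})$ and $U=u(T_{j2})$. This is because moving a statistic that stays above the current cutoff changes neither the cutoff nor any earlier set $A_2$. The same holds with $i$ and $j$ interchanged.
\item[(iii)] The function $u$ is nonincreasing. At an earlier checkpoint, raising $y$ can only insert a member of $A_1$ into $A_2$. In the ranked version one other feature is displaced, so $R$ does not decrease and $N_1,N_2$ are unchanged. In the untransformed version $N_2$ and $R$ both increase by one, which preserves \eqref{eq:two} because feasibility implies $N_1\le\alpha n$.
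\end{itemize}

Let $C(t)=1+|\{l\ne i,j:T_{l2}^*>t\}|$ and $Z(t)=S_2^0(t)/C(t)$. The difference $w_i-w_j$ vanishes unless exactly one of the two features is in $A_2^*$. Integrating out that feature and using (i), (ii) and Assumption \ref{a:st},
\begin{align}
E(w_iU;\,j\notin A_2^*)&=E\big[Z\{\theta(T_{j2})\}\,u(T_{j2})\,\one\{T_{j2}^*\le\theta(\infty)\}\big],\label{eq:wi}\\
E(w_jU;\,i\notin A_2^*)&\ge E\big[Z\{\theta(T_{i2})\}\,u(T_{i2})\,\one\{T_{i2}\le\theta(\infty)\}\big].\label{eq:wj}
\end{align}
Each right-hand side involves only one of the two features. Since $T_{i2}$ is null, they can be evaluated under a coupling, independent of the other features, in which $T_{i2}\le T_{j2}^*\le T_{j2}$. Fix such values $x\le y^*\le y$. By (i) and (iii),
\[
u(y)\one\{y^*\le\theta(\infty)\}\le h,\qquad\text{where } h=u(x)\one\{x\le\theta(x)\}=u(x)\one\{x\le\theta(\infty)\}.
\]
It is therefore enough to prove that
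\begin{equation}
\label{eq:os}
E[Z\{\theta(y)\}h]\le E[Z\{\theta(x)\}h].
\end{equation}

Let $\mathcal F_t$ be generated by the events $\{T_{l2}\le s\}$ and $\{T_{l2}^*\le s\}$ for $s\le t$ and $l\ne i,j$. Then $\theta(x)\le\theta(y)$ are stopping times and $h$ is $\mathcal F_{\theta(x)}$-measurable. Take $s<t$ with $S_2^0(t)>0$, and put $p=S_2^0(t)/S_2^0(s)$. If $T_{l2}^*>s$ then also $T_{l2}>s$, so $\mathcal F_s$ carries no further information about feature $l$. Given $\mathcal F_s$, each of these $C(s)-1$ features therefore has $T_{l2}^*>t$ independently, with probability at least $p$ by Assumption \ref{a:hr}. A binomial variable $W$ with parameters $(r-1,p)$ satisfies
\[
E\{1/(1+W)\}=\{1-(1-p)^r\}/(rp)\le1/(rp).
\]
Hence $E\{Z(t)\mid\mathcal F_s\}\le Z(s)$, and this is trivial if $S_2^0(t)=0$. So $Z$ is a bounded right-continuous supermartingale, and optional stopping gives \eqref{eq:os}. By \eqref{eq:wi} and \eqref{eq:wj}, $b\le0$.

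Thus $E(\Delta_{ij})\le0$ for every pair. Departures from $A_2^*$ are handled by interchanging the sequences. The only difference in the ranked version is that, between checkpoints $k$ and $k-1$, the other set has size $m=k-1$ instead of $k$. Since two features are still present, $k\ge2$ and $m\ge1$ as required. This proves the theorem.

\section{\label{sec:lemma}An exchange lemma}
This section treats two rules together, in either version. Fix $2\le K<n$, use the terminology of Section \ref{sec:alt}, and recall that $c=\min(D,3)$. Rule P is \eqref{eq:many} restricted to admissible thresholds, and for it $Q$ denotes $N_-N_++n^2\rho$. Rule A is \eqref{eq:alt}.

Assign a sequence $d(i)$ to each feature. If $D=2$, take $d(i)=2$. If $D\ge3$, take a sequence in which $i$ is null when $i\in\cH$, and any sequence otherwise. Under rule A, call $j$ a \emph{partner} of $i$ if it is low in every sequence. Under rule P, call $j$ a partner of $i$ if it is low in sequence $d(i)$ and in at least $c-1$ others. With $\hat t$ the selected threshold, define for $i\ne j$
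\[
f_{ij}=\frac{\one(i\text{ is rejected and }j\text{ is a partner of }i)}{Q(\hat t)},
\]
which is zero if nothing is rejected.

\begin{lemma}
\label{lem:ex}
Suppose that Assumption \ref{a:st} holds. Let $G$ be an event, and for $i\ne j$ let $G_{ij}=G_{ji}\subseteq G$ be determined by the features other than $i$ and $j$. Then for either rule,
\[
\sum_{i\in\cH}\sum_{j\ne i}E(f_{ij};G_{ij})\le P(G).
\]
\end{lemma}

\noindent\textit{Proof.}
Let $f_{ij}'$ be the value of $f_{ij}$ after the statistics of $i$ and $j$ in sequence $d(i)$ are exchanged. It suffices to show that
\begin{equation}
\label{eq:twosteps}
\sum_{i\in\cH}\sum_{j\ne i}E(f_{ij};G_{ij})\le\sum_{i\ne j}E(f_{ij}';G_{ij})
\qquad\text{and}\qquad
\sum_{i\ne j}f_{ij}'\le1.
\end{equation}

\textit{The first inequality.}
Fix $i\ne j$. Let $\mathcal D=\{1,2\}$ if $D=2$ and $\mathcal D=\{d(i)\}$ otherwise, and condition on all statistics except $T_{id},T_{jd}$ for $d\in\mathcal D$. Form a reference data set by putting $T_{id}=+\infty$ and $T_{jd}=-\infty$ for these $d$, and let $\gamma$ be its value of $f_{ij}$. Let $v_d$ be the $(K-1)$th largest $T_{ld}$ with $l\ne i,j$. If $\gamma>0$, let $u_d$ be the cutoff selected on the reference data. This is the threshold itself in the untransformed version, and it is the $k$th largest $T_{ld}$ with $l\ne i,j$ if the ranked version selects the top $k$. Admissibility implies $u_d\ge v_d$. Then almost surely
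\begin{equation}
\label{eq:product}
f_{ij}=\gamma\prod_{d\in\mathcal D}\one(T_{id}>u_d,\ T_{jd}<v_d),
\end{equation}
where the right-hand side is zero if $\gamma=0$.

To see this, start from any data set with $f_{ij}>0$, and move $T_{id}$ while it stays high at the selected threshold and $T_{jd}$ while it stays low. The low sets do not change. A threshold at which $j$ could be high in sequence $d$ already has $K$ other high features, so it remains inadmissible. At every other threshold up to the selected one, $A_d$ does not change. Thus the selected threshold and $f_{ij}$ do not change. Applying this from the observed data to the reference data, and in the opposite direction, gives \eqref{eq:product}.

Put $p_d=S_{id}(u_d)\{1-S_{jd}(v_d)\}$ and $p_d'=S_{jd}(u_d)\{1-S_{id}(v_d)\}$. By Assumption \ref{a:st}, $p_d\le p_d'$ if $I_{id}=0$, and $p_d\ge p_d'$ if $I_{jd}=0$. For $D\ge3$ and $i\in\cH$, the conditional means of $f_{ij}$ and $f_{ij}'$ are $\gamma p_{d(i)}\le\gamma p_{d(i)}'$, as required.

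For $D=2$, the quantities $\gamma,u_d,v_d$ are the same for $(j,i)$ as for $(i,j)$. After summing over both orders, what is required is
\[
\one(i\in\cH)p_1p_2+\one(j\in\cH)p_1'p_2'\le p_1p_2'+p_1'p_2.
\]
If only one feature is in $\cH$, its term is bounded by one of the two terms on the right. If both are, then $p_d'-p_d$ is nonnegative for some $d$ and nonpositive for some $d$, possibly the same one. Hence $(p_1'-p_1)(p_2'-p_2)\le0$, which is the displayed inequality.

\textit{The second inequality.}
Form adjusted counts from the observed data by replacing $R$ with $R+1$. For rule A, also replace $B$ with $B+1$, and reduce both $X_1$ and $X_2$ by one if $D=2$, or $X$ by one if $D\ge3$. Let $t^+$ be the smallest admissible threshold that is feasible for the adjusted counts, and let $Q^+$ be the adjusted value of $Q$ there. Neither depends on $i$ or $j$.

Suppose that $f_{ij}'>0$, and let $t'$ be the threshold selected on the exchanged data. The exchange leaves every $N_d$ unchanged. At each admissible $t\le t'$, the exchanged data have $i$ high in every sequence and $j$ a partner of $i$, so the counts that the rule uses on those data are exactly the adjusted counts. Therefore $t'=t^+$ and $f_{ij}'=1/Q^+$.

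From here on, evaluate all counts on the observed data at $t^+$. Let $Y_d$ be the number of features that are high in sequence $d$ and low in at least $c-1$ others. If $f_{ij}'>0$, then $i$ is counted by $X_{d(i)}$ and $j$ by $Y_{d(i)}$. For $D=2$ there are at most $X_2Y_2=X_1X_2\le Q^+$ such pairs. For $D\ge3$ there are at most $\sum_dX_dY_d$, and counting disjoint subsets of $A_d$ gives
\[
Y_d+\sum_{e\ne d}X_e\le N_d-R.
\]
In particular every $X_d$ and $Y_d$ is at most $N_+-R$, so $\sum_dX_dY_d\le X(N_+-R)$. Labeling the sequences so that $N_1=N_-$ also gives
\[
\sum_dX_dY_d\le(N_+-R)\Big(Y_1+\sum_{d\ne1}X_d\Big)\le(N_+-R)(N_--R).
\]
The number of pairs is thus at most $\min(X,N_--R)(N_+-R)$. This equals $Q^+$ for rule A and is at most $Q^+$ for rule P, which proves \eqref{eq:twosteps}.

\section{Proof of Theorems \ref{thm:st} and \ref{thm:many}}
\textit{Part (a).}
If rule P rejects $i$, then $i$ is in the top $K$ of every sequence. The union of the top $K$ sets of any $c$ sequences therefore has at most $c(K-1)+1$ members, and $i$ has at least $n-c(K-1)-1$ partners. Since $1/R\le\alpha n/Q$ at the selected threshold, rule P satisfies
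\begin{equation}
\label{eq:fdpP}
\fdp\le\frac{\alpha n}{n-c(K-1)-1}\sum_{i\in\cH}\sum_{j\ne i}f_{ij}
\end{equation}
whenever the denominator is positive. If $\alpha n<1$, procedure \eqref{eq:many} rejects nothing. Otherwise take $K=\lfloor\alpha n\rfloor+1$, which satisfies $2\le K<n$. Every threshold satisfying \eqref{eq:many} is then admissible, so rule P is $\hat\delta_\rho$. The result follows from \eqref{eq:fdpP} and Lemma \ref{lem:ex}, with all events equal to the whole sample space.

\medskip
\textit{Part (b).}
All limits in this part are uniform over the models in the statement. Write $R_k$ and $V_k$ for the counts when the top $k$ features are selected, and $\hat k\le\alpha n$ for the selected index. Fix $0<\epsilon<\min(\alpha,1/3)$, put $K=\lfloor\epsilon n\rfloor+1$, and define
\[
\Gamma(m)=\max_{m\le k\le\alpha n}\{R_k-k^2/(\alpha n)\}.
\]
Then $\hat k\ge m$ exactly when $\Gamma(m)\ge0$. Three ranges of $\Gamma(K)$ are treated in turn.

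First suppose that $\Gamma(K)<0$, so that the procedure agrees with rule P. Changing the statistics of one feature replaces at most one member of each top $k$ set, and so changes each $R_k$ by at most $D$. Let $G_{ij}$ be the event that $\Gamma(K)<2D$ after $i$ and $j$ are moved to the bottom of every sequence. Then $\{\Gamma(K)<0\}\subseteq G_{ij}\subseteq\{\Gamma(K)<4D\}$, and \eqref{eq:fdpP} and Lemma \ref{lem:ex} give
\begin{equation}
\label{eq:low}
E\{\fdp;\Gamma(K)<0\}\le\frac{\alpha}{1-3\epsilon-1/n}P\{\Gamma(K)<4D\}.
\end{equation}

Next, for $0<s<1$ choose $\tau_d(s)$ with $n^{-1}\sum_iS_{id}\{\tau_d(s)\}=s$, and let
\[
g(s)=\frac1n\sum_{i\in\cH}\prod_dS_{id}\{\tau_d(s)\}.
\]
This function is nondecreasing and $D$-Lipschitz, and $g(s)\le s^2$ by Proposition \ref{prop:bound}. For fixed $s$, the top $\lfloor ns\rfloor$ set of sequence $d$ and the set $\{i:T_{id}>\tau_d(s)\}$ are nested, and their sizes differ by $O_p(n^{1/2})$. Chebyshev's inequality then gives $V_{\lfloor ns\rfloor}/n-g(s)=o_p(1)$. Monotonicity and a finite grid extend this to $\max_{1\le k\le\alpha n}|V_k/n-g(k/n)|=o_p(1)$. On the event $\Gamma(K)\ge0$, where $\hat k>\epsilon n$, it follows that
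\begin{equation}
\label{eq:conc}
\fdp\le\frac{\alpha nV_{\hat k}}{\hat k^2}\le\alpha\frac{g(\hat k/n)}{(\hat k/n)^2}+o_p(1).
\end{equation}
Since $\fdp\le1$, this implies
\begin{equation}
\label{eq:high}
E\{\fdp;\Gamma(K)\ge4D\}\le\alpha P\{\Gamma(K)\ge4D\}+o(1).
\end{equation}

Finally, suppose that $0\le\Gamma(K)<4D$. Let $m$ be the smallest integer in $[K,\alpha n]$ with $g(m/n)\ge\epsilon^3$. If there is no such integer, or if $\hat k<m$, then \eqref{eq:conc} gives $\fdp\le\alpha\epsilon+o_p(1)$. Otherwise $0\le\Gamma(m)<4D$. It will be shown that
\begin{equation}
\label{eq:anti}
P\{0\le\Gamma(m)<4D\}\to0.
\end{equation}
Together with \eqref{eq:low} and \eqref{eq:high}, this gives $\fdr(\hat\delta_0)\le\alpha/(1-3\epsilon)+\alpha\epsilon+o(1)$, and letting $\epsilon\to0$ proves part (b).

To prove \eqref{eq:anti}, fix $\beta\in(\alpha,1/2)$ and put $\eta=\epsilon^3/(2D)$, $u_d=\tau_d(m/n-\eta)$ and $v_d=\tau_d(\beta)$. Let $\Omega$ be the event that in each sequence fewer than $m$ statistics exceed $u_d$ and more than $\alpha n$ exceed $v_d$. Then $P(\Omega)\to1$. On $\Omega$, for every $k\in[m,\alpha n]$, all statistics above $u_d$ are in the top $k$ and all statistics below $v_d$ are outside it.

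Because $g(m/n-\eta)\ge D\eta$, some sequence, say the first, satisfies
\[
\sum_{i:I_{i1}=0}\prod_dS_{id}(u_d)\ge\eta n.
\]
Hence $S_1^0(u_1)\ge\eta$, and so $S_{l1}(u_1)\ge\eta$ for every feature $l$. Define the disjoint sets
\begin{align*}
\mathcal I&=\{i:I_{i1}=0,\ T_{id}>u_d\text{ for all }d\ge2\},\\
\mathcal J&=\{j:1-S_{j1}(v_1)\ge1/2-\beta,\ T_{j2}<v_2\}.
\end{align*}
Then $E|\mathcal I|\ge\eta n$, and members of $\mathcal I$ have $1-S_{i1}(v_1)\ge1-\beta$ by Assumption \ref{a:st}. The expected number of features with $T_{j1}<v_1$ and $T_{j2}<v_2$ is at least $(1-2\beta)n$. Those with $1-S_{j1}(v_1)<1/2-\beta$ contribute at most $(1/2-\beta)n$, so $E|\mathcal J|\ge(1/2-\beta)n$.

Let $\kappa=\eta(1/2-\beta)/2$. With probability tending to one, both sets have at least $\kappa n$ members. Condition on sequences $2,\ldots,D$ and form $\lceil\kappa n\rceil$ disjoint pairs, each with one member from each set. Call a pair \emph{split} if one of its statistics in sequence 1 is above $u_1$ and the other is below $v_1$. Each of the two ways to split has probability at least $\kappa$, so at least $\kappa^2n$ pairs are split with probability tending to one.

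Condition further on which pairs are split and on all statistics of the remaining features. This determines whether $\Omega$ occurs. Let $W$ be the number of split pairs in which the member of $\mathcal I$ has the larger statistic. It is a sum of independent Bernoulli variables with probabilities in $[\kappa,1-\kappa]$. On $\Omega$, the difference $R_k-W$ is determined by the conditioning for every $k\in[m,\alpha n]$, and hence so is $\Gamma(m)-W$. When at least $\kappa^2n$ pairs are split, the Berry--Esseen theorem shows that $W$ lies in any given interval of length $4D$ with conditional probability $O(n^{-1/2})$. This proves \eqref{eq:anti}.

\medskip
\textit{Theorem \ref{thm:st}(c).}
Here the false discovery rate is the probability of any rejection. Fix the ranking of sequence 1. It will be shown that moving a feature $i$ with $I_{i2}=0$ up by one place cannot increase this probability.

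Suppose that $i$ and $j$ occupy places $k$ and $k+1$ from the top, in some order. Exchanging them affects only $R_k$. Give the features in these two places the values $x$ and $y$, respectively, in sequence 2. Let $\phi(x,y)$ be the indicator of the following event: $x$ is in the top $k$ and $y$ is not, index $k$ is feasible but would not be if $R_k$ were reduced by one, and no other index is feasible. Moving $i$ from place $k+1$ to place $k$ changes the rejection probability by
\begin{equation}
\label{eq:move}
E\phi(T_{i2},T_{j2})-E\phi(T_{j2},T_{i2}).
\end{equation}
Suppose that $\phi(x,y)=1$. Raising $x$ affects only the top $l$ sets of sequence 2 with $l<k$, where it inserts a feature outside the top $l$ of sequence 1. Lowering $y$ affects only those with $l>k$, where it replaces a feature inside the top $l$ of sequence 1. Neither change increases any $R_l$, so $\phi$ is nondecreasing in $x$ and nonincreasing in $y$. Because $T_{i2}$ is stochastically no larger than $T_{j2}$, \eqref{eq:move} is nonpositive.

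With no simultaneous signals, every feature that is non-null in sequence 1 is null in sequence 2. Couple each non-null $T_{i1}$ to a null copy below it, and raise the copies to their actual values one at a time. By the above, the rejection probability is at most its value when sequence 1 is entirely null. In that case the ranking of sequence 1 is uniform and independent of sequence 2, so $(R_k)_k$ has the same law as when both sequences are entirely null. Theorem \ref{thm:exact} bounds the rejection probability there by $\alpha$.

\section{Proof of Theorem \ref{thm:alt}}
Under rule A, each rejected feature has exactly $B$ partners, and $1/R\le\alpha B/Q$ at the selected threshold. Hence
\[
\fdp\le\alpha\sum_{i\in\cH}\sum_{j\ne i}f_{ij}.
\]
Lemma \ref{lem:ex}, with all events equal to the whole sample space, gives $\fdr(\tilde\delta)\le\alpha$.

\section{Proof of Proposition \ref{prop:bound}}
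Write $p_{id}=S_{id}(t_d)$ and $q_d=S_d^0(t_d)$, so that $p_{id}\ge q_d$. Label the sequences so that $s_1=\min_ds_d$ and $q_2=\max_{d\ge2}q_d$. The product $\prod_dp_{id}$ is at most $q_1p_{i2}$ if $i$ is null in sequence 1, and at most $q_2p_{i1}$ if $i$ is null in another sequence. Both bounds are at most $q_1p_{i2}+q_2p_{i1}-q_1q_2$, which is nonnegative for every $i$. Therefore
\[
\frac1n\sum_{i\in\cH}\prod_dp_{id}
\le q_1s_2+q_2s_1-q_1q_2
=s_1s_2-(s_1-q_1)(s_2-q_2)
\le s_1\max_ds_d.
\]
For equality, let a sequence with the largest $s_d$ be entirely null, with $q_d=s_d$. In every other sequence take $q_d=0$ and $p_{id}=I_{id}=\one(i\le ns_d)$.

\end{document}
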